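\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bs}{\backslash}
\newcommand{\abs}[1]{{\lvert #1\rvert}}
\newcommand{\norm}[1]{{\lVert #1\rVert}}
\newcommand{\lipvol}[1]{\norm{#1}_{\mathrm{Lip}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\minvol}{minvol}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\isom}{Isom}
\let\epsilon\varepsilon
\let\phi\varphi
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{strategy}[theorem]{Strategy}
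\numberwithin{equation}{section}

\title[Simplicial volume and amenable ends]{Simplicial volume and
amenable ends:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C23; Secondary 53C35, 55N10}

\begin{document}

\begin{abstract}
L\"oh and Sauer showed that the relative, locally finite and Lipschitz
simplicial volumes agree for certain open manifolds with amenable ends.
They deduced that Hilbert modular varieties have positive simplicial
volume. We give a short proof of their theorem that works directly with
singular chains. Its one tool is an average over F\o lner sets, repeated
once for each skeleton of the standard simplex. Bounded cohomology,
multicomplexes, Gromov's equivalence theorem and the uniform boundary
condition are not used, and no asphericity or $\pi_1$-injectivity is
assumed.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

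\subsection{Simplicial volume}
Chains have real coefficients and are finite unless we say otherwise. We
write $\abs{c}_1$ for the sum of the absolute values of the coefficients
of~$c$, and $u\sim u'$ if $u-u'$ is the boundary of a finite chain. Here
$u$ and $u'$ need not be cycles, but $u\sim u'$ implies
$\partial u=\partial u'$. Manifolds are oriented, and we treat connected
components separately.

Following Gromov~\cite{Gro}, we consider three infima of $\ell^1$-norms.
For a compact manifold~$W$, the infimum over relative fundamental cycles
is $\norm{W,\partial W}$. For a manifold~$M$ without boundary, the
infimum over locally finite fundamental cycles is $\norm{M}$. If $M$ is
Riemannian, call a chain \emph{Lipschitz} if its simplices have a common
finite Lipschitz constant. The infimum over locally finite Lipschitz
fundamental cycles is $\lipvol{M}$.

\subsection{Amenable ends}
Suppose that $M$ is obtained from $W$ by attaching
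$\partial W\times[0,\infty)$, and that the components of $\partial W$
have amenable fundamental groups. L\"oh and Sauer~\cite{LSa} proved that
the three volumes coincide under an additional hypothesis on self-maps
of the ends. Their proof rests on Gromov's equivalence
theorem~\cite{Gro} and on the uniform boundary condition of Matsumoto
and Morita~\cite{MM}.

Kim and Kuessner~\cite{KK} replaced the additional hypothesis by
$\lipvol{M}<\infty$, using multicomplexes and the duality between
bounded cohomology and $\ell^1$-homology. Bucher, Burger, Frigerio,
Iozzi, Pagliantini and Pozzetti~\cite{BB+} gave a short proof of the
equivalence theorem. It uses amenable actions, duality, and the
Gromov--Ivanov theorem that bounded cohomology depends only on the
fundamental group. For locally symmetric spaces, Bucher, Kim and
Kim~\cite{BKK} found a direct proof by transfer in bounded cohomology
with compact support.

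\subsection{An estimate for chains}
We replace this machinery by the following statement, which is proved
from scratch in Section~\ref{sec:estimate}.

\begin{proposition}\label{prop:main}
Let $Y$ be a space, and let $A\subset Y$ be a subspace whose path
components have amenable fundamental groups. Let $n\ge1$ and
$u\sim c+a$, where $u,c\in C_n(Y)$ and $a\in C_n(A)$. Assume that the
coefficients of $a$ add up to zero on each path component of~$A$. Then
for every $\epsilon>0$ there is a chain $u'\sim u$ with
\[ \abs{u'}_1\le\abs{c}_1+n(n+1)\abs{\partial u}_1+\epsilon. \]
\end{proposition}

Moving vertices along loops and averaging over F\o lner sets is Gromov's
diffusion of chains~\cite{Gro}; see also~\cite{AK,FM}. The closest
chain-level work is that of Fauser and L\"oh~\cite{FL}, who prove the
uniform boundary condition by F\o lner arguments for aspherical spaces.
Removing the higher homotopy groups one at a time, because they are
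abelian, is an idea of Gromov and Ivanov~\cite{Gro,Iva}.
Strza{\l}kowski~\cite{Str} averages chains over homotopy groups of
spheres.

Our contribution is a way of combining these ideas in a single step. We
compare simplices by homotopy relative to the $k$-skeleton, and pass
from $k-1$ to~$k$ by moving the $k$-faces independently at random. The
argument is the same for the fundamental group and for the higher
homotopy groups. The proposition is then applied as follows.

\begin{strategy}\hfill
\begin{itemize}
\item Take any Lipschitz fundamental cycle of finite norm and cut off a
tail of small norm. The remaining finite chain $u$ has small boundary.
\item Up to a boundary and a chain in the ends, $u$ equals any given
relative fundamental cycle~$c$. Proposition~\ref{prop:main} therefore
shrinks $u$ to about the norm of $c$ without changing $\partial u$.
\item Put the tail back.
\end{itemize}
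\end{strategy}

\subsection{Relating the three simplicial volumes}
In Section~\ref{sec:equal} we obtain the theorem in the general form due
to Kim and Kuessner~\cite[Corollary~1.4]{KK}.

\begin{theorem}\label{thm:general}
Let $M=W\cup_{\partial W}\bigl(\partial W\times[0,\infty)\bigr)$ be an
open Riemannian manifold, with $W$ compact. If every component of
$\partial W$ has amenable fundamental group and $\lipvol{M}<\infty$,
then
\[ \norm{W,\partial W}=\norm{M}=\lipvol{M}. \]
\end{theorem}

It implies the original theorem~\cite[Theorem~1.5]{LSa}. As in the proof
given there, the cylinders in (b) are understood to be parametrized
smoothly.

\begin{theorem}[L\"oh--Sauer]\label{thm:LS}
Let $M$ be an open Riemannian manifold, and let $W\subset M$ be a
compact submanifold with boundary components $W_1,\dots,W_m$. Suppose
that:
\begin{enumerate}
\item $M$ is the union of $W$ and cylinders $W_i\times[0,\infty)$
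attached along the~$W_i$.
\item For each $i$ there are a finite covering
$p_i\colon\overline W_i\to W_i$ and a self-map $f_i$ of $\overline W_i$
with $\abs{\deg f_i}\ge2$ such that the maps
\[ F_i^{(k)}\colon\overline W_i\times[0,1]\to\overline W_i\times[k,k+1],
\quad (x,t)\mapsto\bigl(f_i^k(x),t+k\bigr)\qquad(k\ge1) \]
are uniformly Lipschitz for the metric lifted from~$M$.
\item The groups $\pi_1(W_i)$ are amenable.
\end{enumerate}
Then $\norm{W,\partial W}=\norm{M}=\lipvol{M}$.
\end{theorem}

\subsection{Locally symmetric spaces of finite volume}
Let $X$ be a symmetric space of non-compact type and
$G=\isom(X)^\circ$. We quote two results on closed manifolds, both also
used in~\cite{LSa}. By Borel~\cite{Bor}, $G$ contains a torsion-free
cocompact lattice~$\Lambda$. By Lafont and Schmidt~\cite{LaS} (see
also~\cite{Bu1}), the closed manifold $N=\Lambda\bs X$ has $\norm{N}>0$.
Section~\ref{sec:sym} proves the following.

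\begin{theorem}[L\"oh--Sauer]\label{thm:sym}
Let $\Gamma\subset G$ be a torsion-free lattice. Suppose that
$M=\Gamma\bs X$ is the interior of a compact manifold $W$ whose boundary
components have amenable fundamental groups. Then
\[ \norm{W,\partial W}=\norm{M}=\lipvol{M}
   =\frac{\norm{N}}{\vol(N)}\cdot\vol(M)>0. \]
\end{theorem}

Taking for $W$ the Borel--Serre compactification of a space of
$\bbQ$-rank one gives \cite[Corollary~1.8]{LSa}. As in~\cite{BKK}, no
self-maps of the cusps are needed. Their construction
\cite[Theorem~1.7]{LSa} is thus bypassed, and we do not reprove it.

\subsection{Hilbert modular varieties}
Let $K$ be a totally real number field of degree~$d$, and let $\Gamma$
be a torsion-free subgroup of finite index in
$\mathrm{SL}(2,\mathcal O_K)$. The Hilbert modular variety
$M=\Gamma\bs(\bbH^2)^d$ is the interior of its Borel--Serre
compactification~\cite{BJ}. The fundamental groups of the boundary
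components are conjugate to groups of upper triangular matrices, hence
solvable. So Theorem~\ref{thm:sym} applies. Combine it with Gromov's
inequality $\norm{M}\le(n-1)^n\,n!\,\minvol(M)$, where
$n=\dim M$~\cite{Gro}, and with Bucher-Karlsson's formula
$\norm{N}=\frac{3}{2\pi^2}\vol(N)$ for closed quotients of
$\bbH^2\times\bbH^2$~\cite{Bu2}. This recovers
\cite[Corollaries~1.9 and~1.10]{LSa}.

\begin{corollary}
The simplicial volume and the minimal volume of a Hilbert modular
variety $M$ are positive. If $d=2$, then
$\norm{M}=\frac{3}{2\pi^2}\vol(M)$.
\end{corollary}

\section{Proof of Proposition~\ref{prop:main}}\label{sec:estimate}

We use the usual prism formula in averaged form. Suppose that each
singular simplex $\sigma$ of dimension at most $n$ in $Y$ is given a
random homotopy $h_\sigma$, which starts at $\sigma$ and takes finitely
many values. Suppose also that the restriction of $h_\sigma$ to the
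$i$-th face has the same distribution as $h_{\partial_i\sigma}$. Let
$D\sigma$ be the expected value of the final simplex of~$h_\sigma$. Let
$H\sigma$ be the expected value of its prism chain, a signed sum of
$\dim\sigma+1$ simplices. Then $Du-u=\partial Hu+H\partial u$ for all
$u\in C_n(Y)$, and so
\begin{equation}\label{eq:prism}
u\sim Du-H\partial u,\qquad
\abs{Du}_1\le\abs{u}_1,\qquad
\abs{H\partial u}_1\le n\abs{\partial u}_1.
\end{equation}

For $-1\le k\le n$, let $B_k\subset C_n(A)$ be spanned by the
differences $\sigma-\sigma'$ of simplices that are homotopic in $A$
relative to the $k$-skeleton of~$\Delta^n$. Any two $n$-simplices in one
path component are freely homotopic, so the hypothesis on $a$ says that
$a\in B_{-1}$. At the other extreme, $B_n=0$. The proposition therefore
follows by applying the next lemma for $k=0,\dots,n$, with
$\epsilon/(n+1)$ in place of~$\epsilon$.

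\begin{lemma}\label{lem:step}
Let $0\le k\le n$ and $\epsilon>0$. If $u\sim c+a$ with $a\in B_{k-1}$,
then $u\sim c'+a'$ with $a'\in B_k$ and
$\abs{c'}_1\le\abs{c}_1+n\abs{\partial u}_1+\epsilon$.
\end{lemma}

\begin{proof}
We may assume that $u=c+a$. Write
$a=\sum_j\lambda_j(\sigma_j-\sigma_j')$, and choose homotopies $g_j$
in~$A$ from $\sigma_j$ to $\sigma_j'$ relative to the $(k-1)$-skeleton.
Fix $\delta\in(0,1)$. A bar will denote reversal of a path, and $*$
concatenation.

\step{Spaces of $k$-simplices.}
Divide the $k$-simplices of $A$ into homotopy classes in $A$ relative to
$\partial\Delta^k$, and give each class $\Phi$ the compact-open
topology. A path in $\Phi$ is a homotopy relative to $\partial\Delta^k$.

The group $\pi_1(\Phi)$ is amenable. For $k=0$ this is the hypothesis,
since $\Phi$ is a path component of~$A$. For $k\ge1$, the space $\Phi$
is a path component of a fibre of the fibration
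$\map(\Delta^k,A)\to\map(\partial\Delta^k,A)$ \cite[Section~2.8]{Spa}.
Every simplex is homotopic to a constant one, so this fibre is homotopy
equivalent to a loop space $\Omega^kA$. Hence
$\pi_1(\Phi)\cong\pi_{k+1}(A)$ is abelian.

\step{Moving $k$-simplices.}
In each $\Phi$ choose a base point and, for every $\tau\in\Phi$, a path
$q_\tau$ from $\tau$ to the base point. The restriction of a homotopy
$g_j$ to a $k$-face of $\Delta^n$ is a path $\gamma$ in some~$\Phi$, say
from $\tau$ to~$\tau'$. It defines an element
$s_\gamma=[\bar q_\tau*\gamma*q_{\tau'}]\in\pi_1(\Phi)$.

There are finitely many such~$\gamma$. By F\o lner's criterion, each
$\pi_1(\Phi)$ contains a finite non-empty set $E$ with
$\abs{s_\gamma E\cap E}\ge(1-\delta)\abs{E}$ for all those $\gamma$ that
lie in~$\Phi$. Represent the elements of $E$ by loops and put
\[ Q(\tau)=\{q_\tau*e;\ e\in E\}\qquad(\tau\in\Phi). \]
For $\gamma$ as above, \emph{match} $q_\tau*e\in Q(\tau)$ with
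$q_{\tau'}*e'\in Q(\tau')$ if $e=s_\gamma e'$ in $\pi_1(\Phi)$. This is
a bijection between subsets of proportion at least $1-\delta$. If $q$ is
matched with~$q'$, then the loop $\bar q*\gamma*q'$ is null-homotopic
in~$\Phi$.

If $\tau$ is a $k$-simplex of $Y$ that does not lie in $A$, let
$Q(\tau)$ consist of the stationary homotopy alone.

\step{Moving all simplices.}
A \emph{label} $\ell$ of a simplex $\sigma\colon\Delta^m\to Y$ is a
choice of an element of $Q(\sigma|_\Delta)$ for every $k$-face $\Delta$
of~$\Delta^m$. If $m<k$, there is just the empty label. A label
determines a homotopy $h_{\sigma,\ell}$ starting at~$\sigma$, as
follows. It is stationary on the $(k-1)$-skeleton and is given by $\ell$
on the $k$-faces. Over the faces of dimension $r=k+1,k+2,\dots$ we
extend it by means of a retraction
\[ \Delta^r\times[0,1]\longrightarrow
   (\Delta^r\times\{0\})\cup(\partial\Delta^r\times[0,1]), \]
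fixed once for each~$r$.

The restriction of $h_{\sigma,\ell}$ to a face is the homotopy
determined by that face and the restricted label. If $\sigma$ lies
in~$A$, so does $h_{\sigma,\ell}$. Now choose $\ell$ uniformly at
random. Its restriction to each face is again uniformly distributed, so
we obtain operators $D$ and $H$ satisfying~\eqref{eq:prism}.

\step{Comparing $D\sigma_j$ and $D\sigma_j'$.}
Let $\nu=\binom{n+1}{k+1}$ be the number of $k$-faces of~$\Delta^n$. The
simplices $\sigma_j$ and $\sigma_j'$ have equally many labels. Match
labels $\ell$ and $\ell'$ if their values are matched on every $k$-face.
This is a bijection between subsets of proportion at least
$(1-\delta)^\nu\ge1-\nu\delta$. For a matched pair, consider the
homotopy
\[ g=\bar h_{\sigma_j,\ell}*g_j*h_{\sigma_j',\ell'} \]
in $A$ between the two final simplices. It is stationary on the
$(k-1)$-skeleton, and on each $k$-face it is a null-homotopic loop in
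the corresponding space~$\Phi$.

The null-homotopies do not move the $(k-1)$-skeleton, so they fit
together. They deform the restriction of $g$ to the $k$-skeleton~$S$
into a stationary homotopy, keeping its two ends fixed. By the homotopy
extension property for
\[ (S\times[0,1])\cup(\Delta^n\times\{0,1\})
   \subset\Delta^n\times[0,1], \]
the two final simplices are homotopic in $A$ relative to~$S$. Hence the
matched labels contribute an element of $B_k$ to $D\sigma_j-D\sigma_j'$.
The other labels contribute a chain of norm at most $2\nu\delta$.

Summing over $j$ gives $Da=a'+b$ with $a'\in B_k$ and
$\abs{b}_1\le2\nu\delta\sum_j\abs{\lambda_j}$. This is at most
$\epsilon$ if $\delta$ was chosen small enough. By~\eqref{eq:prism}, the
chain $c'=Dc-H\partial u+b$ has the required properties.
\end{proof}

\section{Proof of Theorems~\ref{thm:general} and~\ref{thm:LS}}
\label{sec:equal}

We need two standard devices. The first is the alternation operator
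\[ \alt(\sigma)=\frac1{(n+1)!}\sum_{\pi\in S_{n+1}}
   \sgn(\pi)\,\sigma\circ\pi, \]
where the permutations act isometrically on~$\Delta^n$. It is a chain
map, and by acyclic models it is naturally chain homotopic to the
identity. So it preserves relative and locally finite homology classes.
It does not increase norms or Lipschitz constants. For $n\ge1$, the
coefficients of $\alt(\sigma)$ add up to zero. The second device is
Lipschitz approximation.

\begin{lemma}\label{lem:lip}
Let $u$ be a finite $n$-chain in a Riemannian manifold, possibly with
boundary. If $\partial u$ is Lipschitz, then there is a Lipschitz chain
$u'\sim u$ with $\abs{u'}_1\le\abs{u}_1+n\abs{\partial u}_1$.
\end{lemma}

\begin{proof}
A simplex with Lipschitz faces is homotopic, relative to its boundary,
to a Lipschitz simplex. To see this, embed the manifold in a Euclidean
space, approximate there relative to the boundary, and apply a locally
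Lipschitz neighbourhood retraction. By induction on the dimension and
homotopy extension, we can thus choose homotopies $h_\sigma$ that are
compatible with faces, end in Lipschitz simplices, and are stationary
whenever $\sigma$ is Lipschitz. Take $u'=Du-H\partial u$ as
in~\eqref{eq:prism}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $n=\dim M$ and $A=\partial W\times[0,\infty)$. Collapsing the
cylinders is a homotopy equivalence $(M,A)\to(W,\partial W)$. Let $z$ be
a locally finite fundamental cycle of~$M$, and let $u$ be a finite
partial sum of $z$ that includes all simplices meeting~$W$. Then $z-u$
lies in~$A$. So $u$ is a cycle relative to~$A$, and it represents
$[W,\partial W]$ in $H_n(M,A)$, as one sees at an interior point of~$W$.
Collapsing the cylinders now gives
\[ \norm{W,\partial W}\le\norm{M}\le\lipvol{M}. \]

For the converse, let $c$ be a relative fundamental cycle of~$W$ and let
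$\epsilon>0$. By hypothesis, we can take $z$ Lipschitz and of finite
norm. Choose $u$ so large that $\abs{z-u}_1\le\epsilon$. Then
\[ \abs{\partial u}_1=\abs{\partial(z-u)}_1\le(n+1)\epsilon. \]
Since $u$ and $c$ represent the same class in $H_n(M,A)$, we have
$u\sim c+a$ for some $a\in C_n(A)$. After applying $\alt$ to $z$, $u$,
$c$ and~$a$, we may assume that the coefficients of $a$ add up to zero
on each component of~$A$.

Proposition~\ref{prop:main}, followed by Lemma~\ref{lem:lip}, gives a
Lipschitz chain $u'\sim u$ with
\[ \abs{u'}_1\le\abs{c}_1+n(n+2)\abs{\partial u}_1+\epsilon. \]
Thus $u'+(z-u)$ is a locally finite Lipschitz fundamental cycle of norm
at most $\abs{c}_1+\bigl(n(n+1)(n+2)+2\bigr)\epsilon$. As $c$ and
$\epsilon$ were arbitrary, $\lipvol{M}\le\norm{W,\partial W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LS}]
By Theorem~\ref{thm:general}, it suffices to find one Lipschitz
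fundamental cycle of finite norm. We use the geometric series
of~\cite{LSa}, but need no estimate for its terms. Let $d_i=\deg f_i$,
let $F_i^{(0)}$ be the inclusion, and write $p_i$ also for the covering
of cylinders. Lemma~\ref{lem:lip} lets us choose, in turn, Lipschitz
chains as follows:
\begin{itemize}
\item a cycle $y_i$ in $\overline W_i\times\{0\}$ such that $p_iy_i$
represents $[W_i]$;
\item a chain $w_i$ in $\overline W_i\times[0,1]$ with
$\partial w_i=d_i^{-1}F_i^{(1)}y_i-y_i$;
\item a relative fundamental cycle $c$ of $W$ with
$\partial c=\sum_ip_iy_i$.
\end{itemize}
The chain
\[ z=c+\sum_{i=1}^m\sum_{k\ge0}d_i^{-k}\,p_iF_i^{(k)}w_i \]
is locally finite. It is Lipschitz by~(b), and its norm is finite
because $\abs{d_i}\ge2$. Since $F_i^{(k)}F_i^{(1)}y_i=F_i^{(k+1)}y_i$,
its boundary telescopes to zero. It agrees with $c$ over the interior
of~$W$, so it is a fundamental cycle.
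\end{proof}

\section{Review of smearing and proof of Theorem~\ref{thm:sym}}
\label{sec:sym}

It remains to compare $\lipvol{M}$ with $\norm{N}$. This is a known
proportionality principle~\cite{Gro,LSb}. For completeness we prove the
case we need, by the discrete form of Thurston's
smearing~\cite{Thu,BP,LSb}; compare also the transfer in~\cite{BKK}. Let
$n=\dim X$.

\subsection{Straight simplices}
For $x=(x_0,\dots,x_k)\in X^{k+1}$ and $t\in\Delta^k$, let $[x](t)$ be
the point minimizing $\sum_it_i\,d(\,\cdot\,,x_i)^2$. This function is
proper and has positive definite Hessian, so $[x](t)$ depends smoothly
on $(t,x)$~\cite{Kar}. The \emph{straight simplices} $[x]$ are
$G$-equivariant and compatible with faces. Tuples of diameter at most
$R$ form a compact set modulo~$G$, so their straight simplices are
uniformly Lipschitz.

On $X^{n+1}$, let $v(x)$ be the integral of the volume form over~$[x]$.
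The function $v$ is continuous, $G$-invariant, and bounded on tuples of
bounded diameter. By Stokes' theorem it is a cocycle.

Let $\pi\colon X\to V$ be the quotient by a torsion-free lattice in~$G$.
A locally finite Lipschitz cycle in $V$ can be straightened without
increasing its norm or changing its class. Indeed, the geodesic homotopy
moves points a bounded distance, and so its prism chain is locally
finite. We may therefore compute $\lipvol{V}$ with cycles
$\sum_ja_j\,\pi[x^j]$ in which the tuples $x^j$ have bounded diameter.
If such a cycle has finite norm and represents $\lambda[V]$, then
\begin{equation}\label{eq:volume}
\sum_ja_j\,v(x^j)=\lambda\vol(V).
\end{equation}
To see this, pair the cycle with the volume form times a compactly
supported cut-off function. Then let the cut-off increase to~$1$ and use
dominated convergence.

\subsection{Smearing}

\begin{lemma}\label{lem:smear}
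If $M=\Gamma\bs X$ and $N=\Lambda\bs X$ are any two quotients by
torsion-free lattices in~$G$, then
$\lipvol{M}/\vol(M)=\lipvol{N}/\vol(N)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove ``$\le$''. Let
$z=\sum_ja_j\,\pi_N[x^j]$ be a locally finite fundamental cycle of~$N$
of finite norm, with all $x^j$ of diameter at most~$R$. Write
$\partial x$ for the formal alternating sum of the faces of a tuple~$x$.
Since $\partial z=0$, we have
\begin{equation}\label{eq:cycle}
\sum_ja_j\,\phi(\partial x^j)=0
\end{equation}
for every $\Lambda$-invariant map $\phi$ from $X^n$ to a Banach space
that is bounded on tuples of diameter at most~$R$.

Choose a $\Gamma$-equivariant Borel map $p\colon X\to X$ that moves
points by at most~$1$ and whose image meets each bounded set in a finite
set. It acts on tuples entrywise. Let $\mu$ be the $G$-invariant
probability measure on $\Gamma\bs G$, and put
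\[ T(x)=\int_{\Gamma\bs G}\pi_M[p(gx)]\,d\mu(g),\qquad
   z'=\sum_ja_j\,T(x^j). \]
Each $T(x)$ is a countable convex combination of simplices in~$M$. The
map $T$ is $G$-invariant and commutes with faces. Hence
$\abs{z'}_1\le\abs{z}_1$, and $\partial z'=0$ by~\eqref{eq:cycle}. The
simplices of $z'$ come from tuples in $p(X)$ of diameter at most $R+2$.
So $z'$ is Lipschitz and locally finite, and it represents some
multiple~$\lambda[M]$.

As $v$ is a cocycle, the prism formula gives
$v(px)-v(x)=\beta(\partial x)$, where
\[ \beta(y_0,\dots,y_{n-1})=\sum_{i=0}^{n-1}(-1)^i\,
   v(y_0,\dots,y_i,py_i,\dots,py_{n-1}). \]
The function $\beta$ is Borel, $\Gamma$-invariant, and bounded on tuples
of bounded diameter. Its average
$\bar\beta(y)=\int_{\Gamma\bs G}\beta(gy)\,d\mu(g)$ is $G$-invariant.
Now \eqref{eq:volume} and~\eqref{eq:cycle} yield
\[ \lambda\vol(M)=\sum_ja_j\int_{\Gamma\bs G}v\bigl(p(gx^j)\bigr)\,d\mu(g)
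   =\sum_ja_j\bigl(v(x^j)+\bar\beta(\partial x^j)\bigr)=\vol(N). \]
Thus $z'/\lambda$ is a Lipschitz fundamental cycle of $M$ of norm at
most $\abs{z}_1\vol(M)/\vol(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Since $N$ is closed, $\lipvol{N}=\norm{N}<\infty$ by
Lemma~\ref{lem:lip}. Lemma~\ref{lem:smear} then gives
$\lipvol{M}=\norm{N}\vol(M)/\vol(N)$, which is finite and positive. By
the collar theorem, $M$ is a copy of $W$ with cylinders attached. So
Theorem~\ref{thm:general} gives the remaining equalities.
\end{proof}

\end{document}
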